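\documentclass[oneside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bd}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\til}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Common boundaries of invariant domains]{A Riemann--Hurwitz inequality\\ for common boundaries of invariant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an orientation-preserving homeomorphism, without wandering points, of a closed orientable surface of genus $g$. We show that a point on the boundary of $n\geq 3$ disjoint invariant domains, simply connected or not, is periodic, and that its period $k$ satisfies $(n-2)(k-1)\leq 2g$. Every triple $(g,n,k)$ allowed by this inequality occurs. More precisely, $(1+t+\dots+t^{k-1})^{n-2}$ divides the characteristic polynomial of $f$ on homology. The same inequality holds when a disk with $k$ disjoint iterates meets $n$ disjoint invariant disks; for $g=0$ this is the triple boundary lemma of Koropecki, Le Calvez and Tal. A version for periodic domains strengthens their result on the sphere as well. As applications, invariant Wada continua carry periodic dynamics on every closed surface, and we describe the isotopy classes in which a point of period $k$ can lie on the boundary of $n$ invariant disks.
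\end{abstract}

\maketitle

Let $S$ be a closed connected oriented surface of genus $g$. Homeomorphisms preserve orientation unless we say otherwise, and we call a homeomorphism \emph{nonwandering} if it has no wandering points, as is the case when it preserves area. Our first result is the following.

\begin{theorem}\label{th:free}
Let $f\colon S\to S$ be a nonwandering homeomorphism and $B$ a closed topological disk such that $B,f(B),\dots,f^{k-1}(B)$ are pairwise disjoint. If $B$ meets $n$ pairwise disjoint invariant open topological disks, then
\begin{equation}\label{eq:rh}
(n-2)(k-1)\leq 2g.
\end{equation}
\end{theorem}

For $g=0$ and $k=2$ this is the triple boundary lemma of Koropecki, Le Calvez and Tal \cite[Theorem 1]{klt}. In general, a disk which is disjoint from its image meets at most $2g+2$ disjoint invariant disks, and a disk which meets three of them has at most $2g+1$ consecutive disjoint iterates. Both numbers are optimal. In fact, equality in \eqref{eq:rh} is attained for all $n\geq 3$ and $k\geq 2$ such that the left side is even.

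The invariant disks in Theorem \ref{th:free} cannot be replaced by \emph{domains} (nonempty connected open sets): for a rotation of the sphere, a thin disk along a meridian meets many invariant annuli. For common boundary points, however, the topology of the domains plays no role, and \eqref{eq:rh} is the only restriction on $(g,n,k)$. This is our main theorem.

\begin{theorem}\label{th:main}
Let $f\colon S\to S$ be a nonwandering homeomorphism, and let $x$ lie on the boundary of $n\geq 3$ pairwise disjoint invariant domains. Then $x$ is periodic. If $k$ is its least period, then
\[(1+t+\dots+t^{k-1})^{n-2}\]
divides the characteristic polynomial of $f_*\colon H_1(S;\C)\to H_1(S;\C)$. In particular \eqref{eq:rh} holds.

Conversely, if $g\geq 0$, $n\geq 3$ and $k\geq 1$ satisfy \eqref{eq:rh}, then some area-preserving homeomorphism of $S$ has a point of least period $k$ on the boundary of $n$ pairwise disjoint invariant domains.
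\end{theorem}

A first application is to Wada continua. The case of the sphere is \cite[Corollary 3]{klt}.

\begin{corollary}\label{cor:wada}
Let $f$ be a nonwandering homeomorphism of any closed surface, with no assumption on orientations. If an invariant continuum $\Lambda$ is the boundary of three different components of its complement, then $f^N|_\Lambda=\id$ for some $N\geq 1$.
\end{corollary}
\begin{proof}
Recall that powers of a nonwandering homeomorphism, and its lifts to finite covers, are nonwandering. The three components are periodic. If the surface is orientable, of genus $g$, choose $m$ so that $f^m$ preserves the orientation and each of the three components. By Theorem \ref{th:main}, each point of $\Lambda$ has period at most $2g+1$ under $f^m$, so $N=m(2g+1)!$ works. Otherwise use the same argument in the orientation cover, where each point above $\Lambda$ is on the boundary of a component of the preimage of each of the three domains.
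\end{proof}

A second application, proved in \S\ref{sec:isotopy}, identifies the isotopy classes in which such points occur.

\begin{theorem}\label{th:isotopy}
Let $n\geq 3$ and $k\geq 1$. The following conditions on an isotopy class of homeomorphisms of $S$ are equivalent.
\begin{enumerate}
\item[(a)] It contains a nonwandering homeomorphism with a point of least period $k$ on the boundary of $n$ pairwise disjoint invariant open disks.
\item[(b)] It contains a homeomorphism preserving a finite connected bipartite graph in $S$ whose two classes of vertices are a set of $n$ fixed points and an orbit of least period $k$.
\end{enumerate}
Moreover, if the point $x$ of Theorem \ref{th:main} is not fixed, then some power of $f$ preserves the homotopy class of an essential simple loop. Thus $x$ is fixed whenever $f$ is isotopic to a pseudo-Anosov map.
\end{theorem}

The direct part of Theorem \ref{th:main} is the case $p_1=\dots=p_n=1$ of a statement about periodic domains. We say that a domain $U$ has \emph{period} $p$ if $f^p(U)=U$ and $U,\dots,f^{p-1}(U)$ are pairwise disjoint. We write $\mult(\omega)$ for the algebraic multiplicity of $\omega$ as an eigenvalue of $f_*$ on $H_1(S;\C)$.

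\begin{theorem}\label{th:key}
Let $f\colon S\to S$ be a nonwandering homeomorphism. Let $U_1,\dots,U_n$, $n\geq 3$, be domains of periods $p_1,\dots,p_n$ whose orbits are pairwise disjoint, and let $x\in \bd U_1\cap\dots\cap\bd U_n$. Then $x$ is periodic. If $k$ is its least period, then for every $k$-th root of unity $\omega\neq 1$,
\begin{equation}\label{eq:mult}
\mult(\omega)\geq \#\{i : \omega^{p_i}\neq 1\}-2 .
\end{equation}
\end{theorem}

Summing over $\omega$ gives
\[2g-2\;\geq\; -2k+\sum_{i=1}^n\big(k-\gcd(k,p_i)\big),\]
which has the form of the Riemann--Hurwitz formula for a cyclic cover of the sphere of degree $k$. Taking $\omega$ primitive gives the next result.

\begin{corollary}\label{cor:sphere}
In Theorem \ref{th:key}, suppose that $S=\SS^2$ or, more generally, that $f$ is homotopic to the identity. Then $k$ divides all but at most two of the periods $p_i$. In particular, a point on the boundary of three disjoint invariant domains is fixed.
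\end{corollary}

Thus on the sphere $k$ divides one of $p_1,p_2,p_3$, whereas applying \cite{klt} to a power of $f$ shows only that it divides their least common multiple.

The closest earlier work is \cite{klt}. Its proof rests on a maximal cross-cut lemma which goes back to Koropecki, Le Calvez and Nassiri \cite[Lemma 4.6]{kln}, who used it to exclude long translation arcs, with a bound depending on the genus and on the prime ends rotation number. The triple boundary lemma has since been applied on other surfaces by lifting to the plane, for instance in \cite{ct}. In positive genus there are also bounds on the covering diameter of invariant and periodic disks for maps homotopic to the identity \cite{kt, gt}. We know of no earlier form of \eqref{eq:rh} for $g>0$ in this setting, or of \eqref{eq:mult}.

Our Lemma \ref{lem:shadow} is a variant of the maximal cross-cut lemma, and Theorem \ref{th:free} follows from it by a count which extends the argument of \cite{klt}. The new feature of the lemma is that the iterates of the disk may overlap, as they must near a periodic point. This lets us show that, although $x$ need not be accessible from any of the domains, it is joined to each of them by an arc which is periodic up to homotopy. The surgery which reduces domains to disks is borrowed from the proof of \cite[Theorem B]{kt}, and the final computation is modeled on the classical Chevalley--Weil formula for cyclic covers. We do not determine the optimal bounds when $f$ reverses orientation or the surface is not orientable.

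\subsection{Shadows}\label{sec:shadows}

In \S\S\ref{sec:shadows}--\ref{sec:arcs}, $f$ is any homeomorphism of a closed oriented surface $S$, which is allowed to be disconnected. We use two classical facts about the plane \cite{newman, wilder}. The first is \emph{unicoherence}: if $\R^2$ is the union of two closed connected sets, their intersection is connected. The second is a consequence of \emph{Janiszewski's theorem}: if none of finitely many pairwise disjoint closed subsets of $\R^2$ separates two given points, then neither does their union.

A \emph{marked family} is a pair $(U,P)$, where $U$ is an invariant open set which is the union of finitely many disjoint open disks, and $P\subset U$ is an invariant set with exactly one point in each disk. For a closed set $X\subset S\sm P$, let $M(X)$ be the union of the components of $U\sm X$ which meet $P$. We call $U\sm M(X)$ the \emph{shadow} of $X$. Note that $M(f(X))=f(M(X))$, and that $M(X')\subset M(X)$ if $X\subset X'$.

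For $r\geq 1$, an \emph{$r$-trap} is a nonempty set $T\subset U\sm P$, closed in $U$, such that $\varphi(T)\subset \inter T$ for $\varphi=f^r$ or for $\varphi=f^{-r}$. The open set $\inter T\sm \varphi(T)$ is then wandering for $\varphi$. It is nonempty, since otherwise $\varphi(T)$ would be open and closed in $U$ and disjoint from $P$. Hence a nonwandering homeomorphism has no traps. Traps take the place of the boundary trapping regions of \cite{klt}.

Given a closed disk $B$, we write $B_l=f^l(B)$.

\begin{lemma}\label{lem:shadow}
Let $(U,P)$ be a marked family, $B\subset S\sm P$ a closed disk meeting $U$, and $r\geq 1$. Suppose that the shadow of $X=B_0\cup\dots\cup B_{r-1}$ contains no $r$-trap. Then there are a connected set $C\subset X\cap U$ and points $z^+,z^-\in C$ such that
\[
z^+\in \cl_U M(B_l)\ \text{ for } -r\leq l<r,\qquad
z^-\in \cl_U M(B_l)\ \text{ for } 0\leq l<2r .
\]
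\end{lemma}

\begin{proof}
Write $M=M(X)$, $F=U\sm M$ and $\varphi=f^r$. In this proof closures, interiors and boundaries are relative to $U$. The set $F$ is closed and nonempty.

We first show that the components of $F$ are open in $F$. A point of $F\sm X$ has a connected neighborhood contained in $F$. Let now $y\in F\cap X$. Since $X$ is locally connected, there is an open disk $G\subset U$ containing $y$ such that $G\cap X$ lies in a single component of $X\cap U$. From any point of $G\cap F$, follow a path in $G$ towards $y$ until it first meets $X$. This part of the path stays in $F$. So $G\cap F$ lies in the component of $y$ in $F$, as required.

It follows that any union of components of $F$ is closed, and that each component $D$ satisfies
\[\inter D=D\cap \inter F,\qquad \bd D=D\cap\cl M\subset X.\]
The set $\bd D$ is nonempty because $D$ misses $P$. It is also connected. Indeed, if $\Delta$ is the disk of $U$ containing $D$, then $\Delta\sm D$ is the union of the connected set $M\cap \Delta$ and of components of $F$ which meet its closure. So $\Delta\sm D$ is connected, and unicoherence applies to $D$ and $\cl(\Delta\sm D)$.

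Let $\mc D^{\pm}$ be the set of components $D$ of $F$ such that $\varphi^{\pm1}(D)\subset\inter F$. We claim that some component is in neither $\mc D^+$ nor $\mc D^-$. Suppose not, and assume by symmetry that $\mc D^+\neq\emptyset$. For $D\in\mc D^+$, there is a component $D'$ with $\varphi(D)\subset\inter D'$. If $D'$ were in $\mc D^-$, we would have $D\subset\varphi^{-1}(D')\subset\inter F$, contrary to $\bd D\neq\emptyset$. So $D'\in\mc D^+$. The union of the elements of $\mc D^+$ is therefore an $r$-trap contained in $F$, a contradiction.

Fix a component $D\notin\mc D^+\cup\mc D^-$ and put $C=\bd D$. Since $\inter F=U\sm\cl M$, the set $\varphi(D)$ meets some component of $\cl M$. That component contains a point of $P$, which is not in $\varphi(D)$, so it meets $\bd\varphi(D)=\varphi(C)$. Hence there is $z^+\in C$ with $\varphi(z^+)\in\cl M$, and
\[z^+\in\cl M(X)\cap\cl M(\varphi^{-1}(X)).\]
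In the same way there is $z^-\in C$ lying in $\cl M(X)\cap\cl M(\varphi(X))$. The lemma follows from the monotonicity of $M(\cdot)$.
\end{proof}

\subsection{Disks with disjoint iterates}\label{sec:free}

We prove Theorem \ref{th:free} under a weaker recurrence hypothesis, which will be needed later.

\begin{proposition}\label{pro:free}
Let $S$ be connected of genus $g$, let $k\geq 2$, and let $B$ be a closed disk with $B_0,\dots,B_{k-1}$ pairwise disjoint. Let $U_1,\dots,U_n$ be pairwise disjoint invariant open disks meeting $B$, each marked by a fixed point $v_i\in U_i$. If for each $i$ the shadow of $B_0\cup\dots\cup B_{k-2}$ in $U_i$ contains no $(k-1)$-trap, then $(n-2)(k-1)\leq 2g$.
\end{proposition}

\begin{proof}
We may assume $n\geq3$. Put $r=k-1$. Note that $v_i\notin B$, since $B$ is disjoint from its image.

Fix $i$ and apply Lemma \ref{lem:shadow} in $U_i$. The connected set $C$ lies in a single $B_j$, with $0\leq j<r$. Suppose that $0<|l-j|\leq r$. Then $-r\leq l<2r$, so $C$ meets $\cl_{U_i}M(B_l)$. On the other hand $C$ is disjoint from $B_l$, which contains $\bd_{U_i}M(B_l)$. Hence $C\subset M(B_l)$. The point $z_i=f^{-j}(z^+)$ thus satisfies
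\[z_i\in\bd B\cap\cl_{U_i}M(B),\qquad z_i\in M(B_l)\ \text{ for } 0<|l|\leq r.\]

Let $0\leq a\leq r$. The point $f^a(z_i)$ belongs to the open set $M(B_b)$ for all $b\in\{0,\dots,r\}\sm\{a\}$. By the Schoenflies theorem it has a neighborhood $G$, contained in all these sets, such that $G\sm B_a$ is a half-disk from which $f^a(z_i)$ is accessible. This half-disk meets $M(B_a)$, so it is contained in $M(B_a)$. By Janiszewski's theorem it is contained in the domain $M(B_0\cup\dots\cup B_r)$. So the $k$ points $f^a(z_i)$ are accessible from this domain, and we can join them to $v_i$ through it by arcs which are disjoint except at $v_i$.

Do this for each $i$, and extend the arcs radially inside each $B_a$ to an interior point $w_a$. We get an embedded complete bipartite graph with vertices $v_1,\dots,v_n$ and $w_0,\dots,w_{k-1}$. Number the disks so that $z_1,\dots,z_n$ are in positive cyclic order on $\bd B$. Since $f$ preserves orientation, at every $w_a$ the edges leading to $v_1,\dots,v_n$ appear in this same cyclic order.

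Consider a regular neighborhood of the graph, with genus $g'\leq g$ and $b$ boundary components. A boundary component, suitably oriented, which arrives at some $w_a$ from $v_i$ leaves towards $v_{i+1}$ (indices mod $n$). So every boundary component passes through one of the $k$ corners at $v_1$, and $b\leq k$. Therefore
\[2-2g\leq 2-2g'=n+k-nk+b\leq n+2k-nk,\]
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
The case $k=1$ is trivial. By Brouwer's theorem, an orientation-preserving homeomorphism of the plane with a nonwandering point has a fixed point \cite{franks}. So each invariant disk contains a fixed point. There are no traps, and Proposition \ref{pro:free} applies.
\end{proof}

\subsection{Periodic arcs}\label{sec:arcs}

Call a marked family $(U,P)$ \emph{non-trapping} if for each $r\geq 1$ there is a compact set $L\subset U$ which meets every $r$-trap. In that case, for fixed $r$ and $x\in\bd U$, Lemma \ref{lem:shadow} applies to every small enough closed disk $B$ with $x\in\inter B$. Indeed, we may enlarge $L$ to a union of closed disks, one around each point of $P$. The orbit of $x$ misses $U$, so for small $B$ the set $X=B_0\cup\dots\cup B_{r-1}$ misses $L$. Then $L\subset M(X)$, and the shadow of $X$ contains no $r$-trap.

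\begin{proposition}\label{pro:arcs}
Let $(U_i,P_i)$, $1\leq i\leq n$, be pairwise disjoint non-trapping marked families, with $n\geq3$, and let $x\in\bd U_1\cap\dots\cap\bd U_n$. Then $x$ is periodic. Let $O$ be its orbit and $P=\bigcup_i P_i$. Then $f$ is isotopic relative to $O\cup P$ to a homeomorphism $h$ which preserves a finite embedded graph $\Gamma$ with the following properties. The edges of $\Gamma$ form $n$ orbits $E_1,\dots,E_n$ under $h$, and each edge in $E_i$ joins a point of $O$ to a point of $P_i$ and is otherwise disjoint from $O\cup P$.
\end{proposition}

\begin{proof}
For $i=1,2,3$ choose a disk $\Delta_i$ of $U_i$ with $x\in\bd\Delta_i$, and take $m\geq 1$ such that $f^m$ preserves each $\Delta_i$. These three marked disks are non-trapping for $f^m$ and lie in one component of $S$, say of genus $g_0$. If $x$ were not periodic, a small disk around $x$ would have $2g_0+2$ consecutive disjoint iterates under $f^m$, contradicting Proposition \ref{pro:free}. So $x$ is periodic.

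Let $\Sigma$ be the union of the components of $S\sm(O\cup P)$ which have a puncture in $O$. Each of them has at least $n+1$ punctures, so we can give $\Sigma$ a complete hyperbolic metric of finite area. By an \emph{arc} we now mean a complete geodesic joining a puncture in $P$ to a puncture in $O$. Each path joining two such punctures in $\Sigma$ is properly homotopic to a unique arc, so $f$ induces a bijection $f_\#$ of the set of arcs. Two arcs, possibly equal, \emph{cross} if they have lifts to the hyperbolic plane with four distinct and linked endpoints. Since lifts of $f$ extend to homeomorphisms of the circle at infinity, $f_\#$ preserves crossing. Arcs with no crossings or self-crossings are simple and pairwise disjoint, so they are part of an ideal triangulation, and their number is at most
\[r:=3|\chi(\Sigma)|.\]

Let $N\subset S\sm P$ be a union of disjoint open disks, each containing exactly one point of $O$, with $O\subset N$. For $y\in U_i\cap N$, consider a path which goes in $U_i$ from $P_i$ to $y$, then in $N$ from $y$ to $O$, and meets $O\cup P$ only at its ends. The corresponding arc $\gamma(y)$ does not depend on the path, because the components of $U_i\sm P_i$ and of $N\sm O$ are once-punctured disks. It is a locally constant function of $y$.

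Choose a closed disk $B$ with $x\in\inter B$, so small that $B_l\subset N$ for $0\leq l<2r$ and that Lemma \ref{lem:shadow} applies in each $U_i$. Denote by $M_i(\cdot)$, $C_i$ and $z_i^\pm$ the corresponding objects. Since $C_i$ is connected and contained in $U_i\cap N$, we may put
\[\gamma_i=\gamma(z_i^+)=\gamma(z_i^-).\]
If $y\in U_i\cap B_j$ with $0\leq j<r$, the second part of the path defining $\gamma(y)$ can be taken in $B_j$. Hence $f_\#^m\gamma(y)=\gamma(f^m(y))$ for $0\leq m\leq r$.

We claim that $\gamma_i$ does not cross $f_\#^m\gamma_{i'}$, for any $i,i'$ (possibly equal) and $0\leq m\leq r$. These arcs are $\gamma(y)$ and $\gamma(y')$, where $y=z_i^-$ and $y'=f^m(z_{i'}^+)$. We have $y\in B_j$ and $y'\in B_{j'}$ for some $0\leq j<r$ and $m\leq j'<m+r$. Since $0\leq j'<2r$ and $-r\leq j-m<r$, Lemma \ref{lem:shadow} gives
\[y\in\cl_{U_i}M_i(B_{j'}),\qquad y'\in\cl_{U_{i'}}M_{i'}(B_j).\]
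By the Schoenflies theorem, each point of $\cl_{U_i}M_i(B_{j'})$ is accessible from $M_i(B_{j'})$. So there is a path $\alpha$ in $U_i\sm\inter B_{j'}$ from $P_i$ to $y$. Likewise there is a path $\alpha'$ in $U_{i'}\sm\inter B_j$ from $P_{i'}$ to $y'$. Let $\beta$ be a path from $y$ to $f^j(x)$ lying in $\inter B_j$ except possibly for its initial point, and let $\beta'$ be a similar path from $y'$ to $f^{j'}(x)$ in $B_{j'}$. We choose them so that $\alpha*\beta$ and $\alpha'*\beta'$ meet $O\cup P$ only at their ends. These two paths represent the two arcs.

If the arcs cross, there are lifts $\til\alpha*\til\beta$ and $\til\alpha'*\til\beta'$ with four distinct and linked ideal endpoints, and these lifts must intersect. Now each component of the preimage of $\bigcup_s U_s\sm P$, or of $N\sm O$, covers a once-punctured disk, and all lifts in that component of paths running to the puncture have the same ideal endpoint. Since the four endpoints are distinct,
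\[\til\alpha\cap\til\alpha'=\emptyset,\qquad\til\beta\cap\til\beta'=\emptyset.\]
A point of $\til\alpha\cap\til\beta'$ would project outside $\inter B_{j'}$. It would therefore be the initial point of $\til\beta'$, which lies on $\til\alpha'$, and this is impossible. In the same way $\til\alpha'\cap\til\beta=\emptyset$. This contradiction proves the claim.

As $f_\#$ preserves crossing, there are no crossings or self-crossings among the arcs $f_\#^m\gamma_i$ with $0\leq m\leq r$ and $1\leq i\leq n$. By the choice of $r$, for each $i$ two of the $r+1$ arcs $f_\#^m\gamma_i$ coincide. So $\gamma_i$ is periodic under $f_\#$, and its whole orbit $E_i$ appears in this list. Thus $\bigcup_i E_i$ is a finite system of disjoint, simple, pairwise non-homotopic arcs, and $f$ permutes their homotopy classes. Two such systems which are homotopic arc by arc are ambient isotopic relative to the punctures (see \cite[\S1.2.7 and \S2.3]{fm}). This gives $h$, with $\Gamma$ the union of the arcs and their endpoints.
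\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

We prove Theorem \ref{th:key}, which contains the direct part of Theorem \ref{th:main}. The converse part is proved in \S\ref{sec:examples}. From now on $S$ is again connected.

\medskip
\emph{Filling the domains.} Let $\mc U$ be the finite family of all iterates of $U_1,\dots,U_n$. For $U\in\mc U$, let $K(U)$ be the union of the components of $S\sm U$ which contain a member of $\mc U$, and put $U^*=S\sm K(U)$. The set $K(U)$ is compact and has finitely many components. Every component of $S\sm U$ meets $\bd U$, so $U^*$ is a domain containing $U$.

If $U'\in\mc U$ is different from $U$, then $U^*$ is a connected subset of $S\sm U'$ containing $U$, so $U^*\subset K(U')$. Hence the domains $U^*$ are pairwise disjoint. Also $f(U^*)=f(U)^*$ and $x\in\bd U_i^*$ for all $i$, so we may replace each $U$ by $U^*$. By duality $H_1(U^*;\C)\simeq\check H^1(S,K(U);\C)$, which has finite dimension. We may therefore assume that each $U\in\mc U$ is homeomorphic to the interior of a compact surface with boundary.

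\medskip
\emph{Reduction to marked families.} In each $U\in\mc U$ choose a \emph{core} $Q_U$, that is, a compact connected subsurface such that $U$ is obtained from $Q_U$ by attaching an open collar to each boundary curve. Put $Q=\bigcup_U Q_U$ and $V=\bigcup_U U$. Any two cores of $U$ differ by a compactly supported isotopy of $U$. So $f$ is isotopic to a homeomorphism $f_1$ which satisfies $f_1(Q_U)=Q_{f(U)}$ and agrees with $f$ outside a compact subset of $V$.

Compactify $S\sm Q$ by adding one point for each boundary curve of $Q$. We get a closed oriented surface $\wh S$, possibly disconnected, and $f_1$ induces a homeomorphism $\wh f$ of $\wh S$. The collars of the iterates of $U_i$ become open disks, each marked by an added point. They form a marked family $(\wh U_i,P_i)$ for $\wh f$, and $x\in\bd\wh U_i$.

This family is non-trapping. Indeed, given $r$, there is a compact set $L\subset\wh U_i$ containing $P_i$ such that $\wh f^{\,\pm r}=f^{\pm r}$ on $\wh U_i\sm L$. An $r$-trap disjoint from $L$ would then give a nonempty wandering open set for $f^r$.

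We can thus apply Proposition \ref{pro:arcs} to $\wh f$. Since $\wh f=f$ on the invariant set $S\sm V$, the point $x$ is periodic for $f$. Let $k$ be its least period, and let $O$, $P$, $h$, $\Gamma$ and $E_i$ be as in that proposition.

Let $Y$ be the union of the components of $S\sm Q=\wh S\sm P$ which meet $O$. Write
\[Y=O\sqcup E\sqcup R,\]
where $E$ is the union of the open edges of $\Gamma$ and $R=Y\sm\Gamma$.

\medskip
\emph{The components of $R$ form a single orbit of $h$.} Orient the edges from $O$ to $P$. Every component of $Y$ meets $\Gamma$, so every component of $R$ lies along a side of some edge. Since $h$ preserves orientation, the components on the left of the edges in $E_i$ form one orbit $\mc L_i$, and those on the right form one orbit $\mc R_i$.

At a vertex of $\Gamma$ in $P_i$ all the edges belong to $E_i$, and any corner is on the left of one of them and on the right of one of them. Hence $\mc L_i=\mc R_i$. At the vertex $x$ there are edges from every $E_i$. If two consecutive edges at $x$ belong to $E_i$ and $E_{i'}$, the corner between them shows that $\mc L_i=\mc L_{i'}$. Going once around $x$, we see that all these orbits coincide.

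\medskip
\emph{The count.} Fix $\omega\neq1$ with $\omega^k=1$. For a homeomorphism $\varphi$ of a space $Z$, let $\chi_\omega(Z,\varphi)$ be the alternating sum of the algebraic multiplicities of $\omega$ for the action of $\varphi$ on the compactly supported cohomology groups $H^j_c(Z;\C)$. These groups have finite dimension for all the spaces below. By the long exact sequence, $\chi_\omega$ is additive when $Z$ is split into an invariant closed set and its complement. Recall also that a cyclic permutation of $p$ basis vectors has $\omega$ as a simple eigenvalue if $\omega^p=1$, and does not have it as an eigenvalue otherwise.

Put $Q'=S\sm Y$. The maps $f_1$ and $h$ are properly isotopic on $Y$, and $f$ acts trivially on $H^0(S)$ and $H^2(S)$. Hence
\begin{equation}\label{eq:sum}
-\mult(\omega)=\chi_\omega(S,f_1)=\chi_\omega(Q',f_1)+\chi_\omega(O,h)+\chi_\omega(E,h)+\chi_\omega(R,h).
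\end{equation}
We estimate the four terms.

The set $Q'$ is a compact surface, and each of its components has nonempty boundary and contains a component of $Q$. So $H^2(Q')=0$, and $H^0(Q')$ injects equivariantly into $H^0(Q)$. The components of $Q$ form $n$ cycles, of lengths $p_1,\dots,p_n$. Therefore
\[\chi_\omega(Q',f_1)\leq\#\{i:\omega^{p_i}=1\}.\]
Next, $\chi_\omega(O,h)=1$. The oriented edges form $n$ cycles whose lengths are multiples of $k$, and they contribute only to $H^1_c$, so $\chi_\omega(E,h)=-n$. Finally $H^0_c(R)=0$, and $H^2_c(R)$ has a basis indexed by the components of $R$, which $h$ permutes cyclically. So $\chi_\omega(R,h)\leq1$.

Substituting in \eqref{eq:sum} gives
\[-\mult(\omega)\leq\#\{i:\omega^{p_i}=1\}-n+2,\]
which is \eqref{eq:mult}.\qed

\subsection{Examples}\label{sec:examples}

We prove the converse part of Theorem \ref{th:main}, together with the assertions on equality in Theorem \ref{th:free}. For $k=1$ the identity map is an example, so let $k\geq2$ and $n\geq3$. Define $b_1,\dots,b_n\in\Z/k\Z$, with sum zero, by
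\[
(b_1,\dots,b_n)=
\begin{cases}
(1,-1,\dots,1,-1)&\text{if $n$ is even,}\\
(1,-1,\dots,1,-1,1,1,-2)&\text{if $n$ is odd,}
\end{cases}
\]
where for $n=3$ the list is $(1,1,-2)$. Choose disjoint open disks $D_1,\dots,D_n\subset\SS^2$ with a common boundary point $y_0$, and points $y_i\in D_i$. Let $\pi\colon S_0\to\SS^2$ be the cyclic branched cover of degree $k$ with monodromy $b_i$ around $y_i$. It is connected because $b_1=1$. Let $\tau$ generate its deck group, and fix a $\tau$-invariant area form.

The invariant set $U_i=\pi^{-1}(D_i)$ consists of $\gcd(b_i,k)$ disks. Any point $x\in\pi^{-1}(y_0)$ has least period $k$ and lies on the boundary of every $U_i$. The genus $g_0$ of $S_0$ is given by
\[2g_0-2=-2k+\sum_{i=1}^n\big(k-\gcd(b_i,k)\big).\]

If $(n-2)(k-1)$ is even, then $n$ is even or $k$ is odd. So each $U_i$ is a single disk and $2g_0=(n-2)(k-1)$. This gives equality in Theorem \ref{th:main}, and also in Theorem \ref{th:free} if we take for $B$ a small disk around $x$.

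For the remaining cases we use the following modification. Let $c\in\pi^{-1}(y_i)$ have least period $p$. Near $c$, the map $\tau^p$ is a rotation in area-preserving polar coordinates $(\rho,\theta)$. Composing $\tau$ with a twist $(\rho,\theta)\mapsto(\rho,\theta+\psi(\rho))$ supported near $c$, we get an area-preserving map $f$ such that $f^p=\id$ in a neighborhood of $c$. This does not affect the orbit of $x$ or the invariance of the sets $U_j$.

Suppose that $(n-2)(k-1)$ is odd. Then $2g_0=(n-2)(k-1)-1$, the sets $U_1,\dots,U_{n-1}$ are disks, and $U_n$ is a pair of disks exchanged by $\tau$. Apply the modification at $c\in\pi^{-1}(y_n)$, where $p=2$, and let $\zeta=\rho e^{i\theta}$. Remove a small disk $\{|\zeta|<\varepsilon\}$ and its image under $f$, and glue the two boundary circles by $\zeta\sim f(\bar\zeta)$. The result is an oriented surface of genus $g_0+1$. The map $f$ descends to it because $f^2=\id$ on these circles, and $U_n$ becomes an invariant annulus.

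In both cases we have an example with the least genus allowed by \eqref{eq:rh}. To reach any larger genus, apply the modification at the fixed point $\pi^{-1}(y_1)$, and attach handles in the part of $U_1$ where $f$ is the identity.\qed

\subsection{An application: isotopy classes}\label{sec:isotopy}

\begin{proof}[Proof of Theorem \ref{th:isotopy}]
Assume (a). Mark each disk by a fixed point, using Brouwer's theorem. Proposition \ref{pro:arcs} then gives $h$ and $\Gamma$. Each $E_i$ joins the $i$-th fixed point to every point of $O$, so $\Gamma$ is connected and (b) holds.

Assume (b), with homeomorphism $h$ and graph $\Gamma$. The induced automorphism of $\Gamma$ preserves the cyclic orders at the vertices. So after an isotopy we may assume that $h$ is a diffeomorphism which has finite order near an invariant compact regular neighborhood $A$ of $\Gamma$. For each of the $n$ fixed vertices, take a thin invariant neighborhood in $A$ of the union of the vertex and the open edges issuing from it. These are disjoint invariant open disks, and each has the orbit of period $k$ on its boundary.

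Choose an area form $\Omega$ which is $h$-invariant near $A$ and gives the same area to all components of $S\sm A$. Then $h^*\Omega$ and $\Omega$ agree near $A$ and have the same integral over each component of $S\sm A$. By Moser's theorem \cite{moser}, an isotopy supported in $S\sm A$ makes $h$ area-preserving. This gives (a).

For the last assertion we use the notation of \S\ref{sec:main}, with all $p_i=1$ and $k\geq2$. The map $f_1$ permutes the boundary curves of $Q$, so we are done if one of them is essential in $S$. Suppose that each of them bounds a disk.

For each $i$, the domains $U_j$ with $j\neq i$ have the common boundary point $x$, so $K(U_i)$ is connected. Hence $S\sm Q_{U_i}$ is connected. Since the boundary curves of $Q_{U_i}$ separate $S$, there is only one of them. Thus each $P_i$ is a single point, $\wh S$ is obtained from $S$ by collapsing each core to a point, and $\Gamma$ is connected.

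Cap the boundary circles of a regular neighborhood of $\Gamma$ with disks. The action of $h$ on $\Gamma$ induces on the resulting surface a periodic orientation-preserving homeomorphism, which is not the identity and has at least three fixed points. So this surface is not a sphere, and $\Gamma$ contains a simple loop $\sigma$ which does not separate $\wh S$.

In particular $\wh S$ is not a sphere, so the disk bounded by $\bd Q_{U_i}$ in $S$ must be $Q_{U_i}$ itself. The collapsing map $S\to\wh S$ is then homotopic to a homeomorphism, and it semiconjugates $f_1$ to $\wh f$. Since a power of $h$ preserves $\sigma$, a power of $f$ preserves the corresponding homotopy class in $S$.
\end{proof}

\end{document}
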